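\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Wscr{\mathscr{W}}
\newcommand\Ygot{\mathfrak{Y}}
\newcommand\hra{\hookrightarrow}

\begin{document}

\begin{center}
{\bf\Large Proper Legendrian embeddings in $SL_2(\C)$\\[1mm] from Runge's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of Alarc\'on's theorem that each open Riemann surface is biholomorphic to a properly embedded Legendrian curve in $SL_2(\C)$. One coordinate of the curve is chosen at the outset and never changed. This makes the problem linear, and classical function theory on Riemann surfaces suffices to solve it.

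\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surfaces, holomorphic Legendrian curves, almost proper functions, generating functions.

\smallskip
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53D10, 32E30, 32H02.}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be an open Riemann surface and $\eta$ be a holomorphic contact form on a complex threefold $W$. A holomorphic map $F\colon M\to W$ with $F^*\eta=0$ is called a {\em Legendrian curve}. We shall work with two such threefolds: the space $\C^3$ with the form $\eta_0=dz+x\,dy$, and the group
\[
SL_2(\C)=\{(z_{ij})\in\C^{2\times2}\colon z_{11}z_{22}-z_{12}z_{21}=1\}
\]
with the form $\eta_{SL}=z_{11}dz_{22}-z_{21}dz_{12}$. They are related by the map of Mart\'in, Umehara, and Yamada \cite{MUY},
\begin{equation}\label{eq:Y}
\Ygot\colon\C^3\to SL_2(\C),\qquad
\Ygot(x,y,z)=\begin{pmatrix} e^{-z} & xe^{z}\\ ye^{-z} & (1+xy)e^{z}\end{pmatrix},
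\end{equation}
which satisfies
\[
\Ygot^*\eta_{SL}=d(xy)+(1+xy)\,dz-y\,dx-xy\,dz=\eta_0.
\]

Alarc\'on, Forstneri\v c, and L\'opez \cite{AFLo} showed that $M$ always embeds properly in $\C^3$ as a Legendrian curve; Svetina \cite{Svetina} later added interpolation. The corresponding problem in $SL_2(\C)$ needs a separate argument, because $\Ygot$ fails to be both proper and injective. It was solved by Alarc\'on \cite[Theorem 1.1]{Alarcon}, and our purpose is to give a simpler proof of his result.

\begin{theorem}\label{th:main}
For any open Riemann surface $M$ there is a proper holomorphic embedding $F\colon M\hra SL_2(\C)$ with $F^*\eta_{SL}=0$.
\end{theorem}

The proof in \cite{Alarcon} rests on the approximation theory for Legendrian curves built in \cite{AFLo}: a Mergelyan theorem, a version of it that keeps one component fixed, and sprays with controlled periods. At each step of an exhaustion of $M$, the curve is extended across the new topology, deformed twice near the boundary, and desingularized. Hidalgo \cite{Hidalgo} has recently strengthened the theorem, using the same tools and the properness lemma of \cite{Alarcon}.

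We use none of this theory. Instead, we fix a holomorphic function $X$ on $M$ which is large on the boundaries of an exhaustion, and consider the Legendrian curves
\begin{equation}\label{eq:gen}
\Big(X,\ \frac{dw}{dX},\ w-X\frac{dw}{dX}\Big)\colon M\to\C^3.
\end{equation}
Here $w$ ranges over a vector space of holomorphic functions. No integration is involved, so there are no periods and the topology of $M$ plays no role. The set where $X$ is small splits into disjoint compact pieces. By Runge's theorem, we can make $w$ close to a large negative constant on each piece, and this gives properness in $SL_2(\C)$. A single perturbation of $w$, depending on two complex parameters, then gives an embedding.

Several ingredients have a history. Functions such as $X$ are Bishop's {\em almost proper} functions \cite{Bishop}. Both the use of differences of high powers to construct them and the way of completing them to proper maps come from his proof of the embedding theorem for Stein manifolds (see also \cite[\S5.3]{Hormander}). We prove the case we need. Formula \eqref{eq:gen} is the classical Legendre transformation. A projective version was used by Bryant \cite{Bryant}, and was combined with Runge approximation by Alarc\'on, Forstneri\v c, and L\'arusson \cite{AFLa} to study Legendrian curves in $\mathbb{CP}^3$. The passage through $\Ygot$ and the properness criterion in Theorem \ref{th:C3}(i) are taken from \cite{Alarcon}, and the papers \cite{AFLo,Alarcon,Hidalgo} also use transversality to remove double points. Our contribution is to show that an almost proper $X$ can be kept fixed throughout, so that properness and embeddedness are each obtained in one global argument.

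The proof also yields Hidalgo's strengthening (see Remark \ref{rem:Hidalgo}). The existence of proper, weakly complete flat fronts in hyperbolic space with any given complex structure follows from Theorem \ref{th:main} as in \cite[Corollary 1.2]{Alarcon}. We do not discuss the approximation statement \cite[Theorem 4.2]{Alarcon} through which the original proof passes, since we have no need for it.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the classical results we use and adapts Runge's theorem to the curves \eqref{eq:gen}. The perturbation is constructed in Section \ref{sec:GP}, and Theorem \ref{th:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Riemann surfaces are assumed connected. We write $\Oscr(M)$ for the Fr\'echet space of holomorphic functions on an open Riemann surface $M$, and $\mathring K$ and $bK$ for the interior and the boundary of a set $K\subset M$. A compact set $K$ is {\em Runge} when no component of $M\setminus K$ is relatively compact in $M$. Recall that $M$ has an exhaustion
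\begin{equation}\label{eq:exh}
\varnothing\ne K_0\subset K_1\subset K_2\subset\cdots,\qquad K_j\subset\mathring K_{j+1},
\end{equation}
by smoothly bounded Runge compact domains. Besides Baire's theorem, we use the following standard facts.

\begin{itemize}
\item {\em Runge's theorem} (\cite{BS}; see also \cite{FFW}). A function holomorphic near a Runge compact set $K\subset M$ is a uniform limit on $K$ of functions in $\Oscr(M)$.
\item {\em The theorems of Weierstrass and Mittag-Leffler} \cite[\S26]{Forster}. On a closed discrete subset of $M$ one can prescribe the orders of the zeros of a holomorphic function having no other zeros, or the principal parts of a meromorphic function having no other poles.
\item {\em Parametric transversality} \cite[Chapter 2, \S3]{GP}. Let $S$ be a second countable smooth manifold. If $0$ is a regular value of a smooth function $\phi\colon S\times\R^k\to\R$, then it is a regular value of $\phi(\cdot,\tau)$ for almost every $\tau\in\R^k$.
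\end{itemize}

\subsection{A Runge theorem for generating functions}\label{ss:gen}

Let $X\in\Oscr(M)$ be nonconstant, and let $C\subset M$ be the closed discrete set of its critical points. If $f$ is holomorphic on an open subset of $M$, then
\[
f':=df/dX
\]
is meromorphic there, with poles only in $C$. Set
\[
\Wscr=\{w\in\Oscr(M)\colon w'\in\Oscr(M)\},\qquad Z_w=w-Xw'\quad(w\in\Wscr).
\]
Since $dZ_w=-X\,dw'$, the map $(X,w',Z_w)\colon M\to\C^3$ is a Legendrian curve for every $w\in\Wscr$.

Suppose that holomorphic functions $f_n$ converge to $f$ locally uniformly on an open set $U$, and that each $f_n'$ is holomorphic. Then $f_n'\to f'$ locally uniformly on $U\setminus C$, and hence on $U$ by the maximum principle. In particular, $\Wscr$ is a closed subspace of $\Oscr(M)$, and the linear maps $w\mapsto w'$ and $w\mapsto Z_w$ are continuous on it.

\begin{lemma}\label{lem:Runge}
Let $K\subset M$ be a Runge compact set, and assume that $f$ and $f'$ are holomorphic near $K$. Then there are $w_n\in\Wscr$ such that $w_n\to f$ uniformly on $K$ and $w_n'\to f'$ locally uniformly on $\mathring K$.
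\end{lemma}

\begin{proof}
Choose $\xi\in\Oscr(M)$ which vanishes to order $1+\operatorname{ord}_p dX$ at each $p\in C$ and has no other zeros. Then $(\xi g)'$ is holomorphic wherever $g$ is. Take a meromorphic function $m$ on $M$, with poles only in $C\cap K$, such that $f/\xi-m$ is holomorphic near $K$. By Runge's theorem there are $g_n\in\Oscr(M)$ converging to $f/\xi-m$ uniformly on $K$. Put $w_n=\xi(m+g_n)$. The quotient $w_n/\xi$ is holomorphic off $K$, and $(w_n-f)/\xi$ is holomorphic near $K$, so $w_n\in\Wscr$. Clearly $w_n\to f$ uniformly on $K$, and the convergence of $w_n'$ follows as above.
\end{proof}

\section{A general position result for Legendrian curves}\label{sec:GP}

We keep the notation of Subsection \ref{ss:gen}. The point of the next lemma is that the directions $u$ and $v$ do not depend on the function being perturbed. We can therefore choose them first and allow for their growth when we arrange properness.

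\begin{lemma}\label{lem:GP}
There are $u,v\in\Wscr$ with the following property. Given $w\in\Wscr$, for almost every $\tau=(s,t)\in\C^2$ the function $w_\tau=w+su+tv$ is such that $(X,w_\tau')$ is an immersion and $(X,w_\tau',\Re Z_{w_\tau})$ is injective on $M$.
\end{lemma}

\begin{proof}
Consider the sets
\[
\Sigma=\{(p,q)\in M\times M\colon p\ne q,\ X(p)=X(q)\},\qquad
\Sigma_0=\{(p,q)\in\Sigma\colon p,q\notin C\},
\]
and write $\delta f(p,q)=f(q)-f(p)$. The set $\Sigma\setminus\Sigma_0$ is countable, because $C$ and the fibres of $X$ are. The set $\Sigma_0$ is a one-dimensional complex manifold, possibly empty or disconnected. The common value of $X$ is a local coordinate on it, and
\begin{equation}\label{eq:delta}
d(\delta w)=\delta(w')\,dX\quad\text{on }\Sigma_0,\qquad w\in\Wscr.
\end{equation}

\smallskip
\noindent{\em Choice of $u$ and $v$.} The continuous linear functionals
\[
w\mapsto\delta w(p,q)\quad((p,q)\in\Sigma),\qquad
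w\mapsto (dw')_p\in T_p^*M\cong\C\quad(p\in C)
\]
are nonzero on $\Wscr$ by Lemma \ref{lem:Runge}. For the first kind, approximate the function equal to $0$ near $p$ and to $1$ near $q$. For the second, approximate a primitive of $\zeta\,dX$ on a small disc with coordinate $\zeta$ centred at $p$. By Baire's theorem, the kernels of countably many of these functionals cannot cover $\Wscr$.

Hence there is $u\in\Wscr$ with $\delta u\ne0$ on a countable dense subset of $\Sigma_0$. The zeros of $\delta u$ in $\Sigma_0$ are then isolated, so $\delta u$ has only countably many zeros in $\Sigma$. Next choose $v\in\Wscr$ with $\delta v\neq0$ at all these zeros and $dv'\ne0$ at all points of $C$. Then $\delta u$ and $\delta v$ have no common zero in $\Sigma$.

\smallskip
\noindent{\em Choice of $\tau$.} Fix $w\in\Wscr$ and set $\phi(\sigma,\tau)=\Re\,\delta w_\tau(\sigma)$. For each $\sigma\in\Sigma$, this is a nonconstant real affine function of $\tau$. It follows that almost every $\tau$ satisfies:
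\begin{enumerate}[\rm (a)]
\item $dw_\tau'\ne0$ at every point of $C$;
\item $\phi(\cdot,\tau)$ has no zero in $\Sigma\setminus\Sigma_0$;
\item $0$ is a regular value of $\phi(\cdot,\tau)\colon\Sigma_0\to\R$.
\end{enumerate}
Indeed, (a) and (b) exclude countably many proper real affine subspaces of $\C^2$, and (c) holds by parametric transversality.

By (a), $(X,w_\tau')$ is an immersion. Suppose that $(X,w_\tau',\Re Z_{w_\tau})$ takes the same value at two points $p\ne q$. Then $\sigma=(p,q)\in\Sigma$ and $\delta(w_\tau')(\sigma)=0$. Since $w_\tau=Z_{w_\tau}+Xw_\tau'$, we also have $\phi(\sigma,\tau)=0$, so $\sigma\in\Sigma_0$ by (b). But then \eqref{eq:delta} shows that $\sigma$ is a critical point of $\phi(\cdot,\tau)$, contradicting (c).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We deduce Theorem \ref{th:main} from the following statement about curves in $\C^3$.

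\begin{theorem}\label{th:C3}
On any open Riemann surface $M$ there is a Legendrian curve $(X,Y,Z)\colon M\to\C^3$ such that:
\begin{enumerate}[\rm (i)]
\item the function $\max\{|X|,-\Re Z\}\colon M\to[0,+\infty)$ is proper;
\item $(X,Y)$ is an immersion and $(X,Y,\Re Z)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Theorem \ref{th:C3}]
The curve $F=(F_{ij})=\Ygot(X,Y,Z)$ is Legendrian, and \eqref{eq:Y} gives
\begin{equation}\label{eq:recover}
X=F_{11}F_{12},\qquad Y=F_{21}/F_{11},\qquad -\Re Z=\log|F_{11}|.
\end{equation}
Thus $F$ is an injective immersion by (ii). On any set where $F$ is bounded, $|X|$ and $-\Re Z$ are bounded above, so $F$ is proper by (i). Hence $F$ is a proper embedding.
\end{proof}

Fix an exhaustion \eqref{eq:exh}. The first component of our curve is provided by the following lemma, which is essentially due to Bishop \cite{Bishop}.

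\begin{lemma}\label{lem:Bishop}
There is $X\in\Oscr(M)$ with $|X|>j+1$ on $bK_j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
It suffices to find, for each $j\geq 1$, a function $f_j\in\Oscr(M)$ with
\begin{equation}\label{eq:fj}
|f_j|<1\ \text{ on }K_{j-1},\qquad |f_j|>1\ \text{ on }bK_j.
\end{equation}
Indeed, replacing $f_1,f_2,\ldots$ in turn by high powers, we get $|f_j|<2^{-j}$ on $K_{j-1}$ and $|f_j|>j+2+\sum_{i<j}|f_i|$ on $bK_j$. Then $X=\sum_j f_j$ is as required.

Fix $j$. Split each component of $bK_j$ into two closed arcs, and so write $bK_j=A\cup B$, where each of $A$ and $B$ is a finite union of pairwise disjoint arcs. Such a union does not disconnect any component of $M\setminus K_{j-1}$, so $K_{j-1}\cup A$ and $K_{j-1}\cup B$ are Runge. Hence there are $g,h\in\Oscr(M)$ with
\[
|g|,|h|<1/2\ \text{ on }K_{j-1},\qquad |g|>2\ \text{ on }A,\qquad |h|>2\ \text{ on }B.
\]
We look for $f_j$ of the form $g^n-\lambda h^n$ with $n\ge1$ and $|\lambda|\le1/2$. The first inequality in \eqref{eq:fj} is then automatic.

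Suppose that the second one fails at $p\in bK_j$. If $|g(p)|>|h(p)|$, then $|g(p)|>2$ and $|f_j(p)|\ge|g(p)|^n/2>1$, which is not the case. So $p$ lies in the compact set $\Gamma=bK_j\cap\{|g|\le|h|\}$, on which $|h|>2$. Dividing by $h(p)^n$, we get
\begin{equation}\label{eq:bad}
|\lambda-(g/h)^n(p)|<2^{-n}.
\end{equation}
Fix a Riemannian metric on $M$. The function $g/h$ is holomorphic near $\Gamma$, so it is Lipschitz on $\Gamma$ with some constant $L$. As $|g/h|\le1$ there, $(g/h)^n$ is $nL$-Lipschitz on $\Gamma$. Since $bK_j$ has finite length, $\Gamma$ is a union of $O(2^n)$ sets of diameter at most $2^{-n}$. Therefore the numbers $\lambda$ satisfying \eqref{eq:bad} for some $p\in\Gamma$ lie in $O(2^n)$ discs of radius $(nL+1)2^{-n}$. These have total area $O(n^22^{-n})$, so for large $n$ they do not cover the disc $|\lambda|\le1/2$. Any remaining $\lambda$ gives \eqref{eq:fj}.
\end{proof}

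\begin{proof}[Proof of Theorem \ref{th:C3}]
Let $X$ be given by Lemma \ref{lem:Bishop}. It is unbounded, hence nonconstant. Let $u,v\in\Wscr$ be given by Lemma \ref{lem:GP}, and choose real constants $c_j$ such that
\begin{equation}\label{eq:cj}
c_j\ge j+1+|Z_u|+|Z_v|\quad\text{on }K_{j+1},\qquad j\geq 1.
\end{equation}
Consider the sets
\begin{gather*}
P_j=K_j\cap\{|X|\le j\},\qquad H_j=(K_{j+1}\setminus K_j)\cap\{|X|\le j\},\\
Q_j=K_{j+1}\cap\{|X|\le j+1\}.
\end{gather*}
Because $|X|>j+1$ on $bK_j\cup bK_{j+1}$, all three are compact, $Q_j\cap bK_j=\varnothing$, and $P_j\cup H_j\subset\mathring Q_j$. Moreover, $H_j\subset P_i$ for $i>j$, and every compact subset of $M$ lies in $P_j$ for all large $j$.

The set $Q_j$ is Runge. Indeed, if $U$ were a relatively compact component of $M\setminus Q_j$, then $bU\subset Q_j$ and the maximum principle would give $|X|\le j+1$ on $U$. Thus $U$ would be disjoint from $K_{j+1}$ and have its boundary in $K_{j+1}$. It would then be a component of $M\setminus K_{j+1}$, which is impossible.

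Starting from $w_0=0$, we choose $w_j\in\Wscr$ recursively. Apply Lemma \ref{lem:Runge} on $Q_j$ to the function which equals $w_{j-1}$ on $\mathring K_j$ and the constant $-c_j$ on $M\setminus K_j$. This gives $w_j\in\Wscr$ with
\[
|w_j-w_{j-1}|+|Z_{w_j}-Z_{w_{j-1}}|<2^{-j}\ \text{ on }P_j,\qquad
|Z_{w_j}+c_j|<2^{-j}\ \text{ on }H_j.
\]
The sequence converges to some $w\in\Wscr$, and
\begin{equation}\label{eq:Zw}
|Z_w+c_j|<\sum_{i\ge j}2^{-i}\le1\quad\text{on }H_j,\qquad j\ge1.
\end{equation}

By Lemma \ref{lem:GP} there are $s,t\in\C$ with $|s|,|t|<1$ such that the Legendrian curve
\[
(X,Y,Z)=(X,\ w'+su'+tv',\ Z_w+sZ_u+tZ_v)
\]
satisfies (ii). By \eqref{eq:cj} and \eqref{eq:Zw}, we have $-\Re Z>j$ on $H_j$. On the rest of $K_{j+1}\setminus K_j$ we have $|X|>j$. As this holds for all $j\ge1$, we conclude that $\max\{|X|,-\Re Z\}>j$ on $M\setminus K_j$, which proves (i).
\end{proof}

\begin{remark}\label{rem:Hidalgo}
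The right-hand sides in \eqref{eq:recover} do not change when $F$ is multiplied on the right by $A_\theta=\operatorname{diag}(e^{i\theta},e^{-i\theta})$, $\theta\in\R$. By Theorem \ref{th:C3}(ii), our embedding therefore satisfies $F(q)=F(p)A_\theta$ only if $p=q$ and $\theta\in2\pi\mathbb{Z}$. This is Hidalgo's result \cite[Theorem 1.2]{Hidalgo}. In particular, $F$ remains an embedding after projection to $PSL_2(\C)$.
\end{remark}

\end{document}
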